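\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\large\bfseries}{\thesection.}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.4em}{}[.]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{\Large\bf Integrability of spheres on fixed and rotating surfaces:\\
constant curvature and a converse of Routh's theorem}
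\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A homogeneous sphere that rolls without sliding on a surface of revolution is an integrable system, even under gravity and when the surface turns about its vertical axis. We study to what extent the symmetry is needed. We first show that, in the absence of forces, the system is superintegrable on every surface of constant Gaussian curvature, symmetric or not, and on no other analytic surface. The paths of the center are the plane sections of an isometric copy of the surface in a space of constant curvature. We then consider a class of surfaces that contains the generic algebraic surfaces and the graphs of all polynomials, cylinders excepted. For this class we prove that, whatever the gravity and the rate of rotation, the system is integrable with first integrals polynomial in the velocities, of any degree, if and only if it is axially symmetric. In particular, the sphere on a triaxial ellipsoid is not integrable.

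\vskip3mm
{\scriptsize\noindent
{\bf Keywords:} Nonholonomic systems, Rolling sphere, Moving energy, Superintegrability, Nonintegrability, Surfaces of constant curvature.
\vskip1mm\noindent
{\bf MSC:} 70F25, 37J60, 70E18, 37J30, 53A05}
\end{abstract}

\section{Introduction}

The systems studied in this paper consist of a homogeneous sphere that rolls without sliding on a surface of arbitrary shape, either at rest or in uniform rotation about a vertical axis. Once the attitude of the sphere is eliminated, the phase space has dimension five. There are an invariant measure and one first integral, which is the energy or, if the surface rotates, the moving energy of Fass\`o and Sansonetto \cite{FS} (see also \cite{BMB}). Integration by the Euler--Jacobi theorem requires two more first integrals, and the basic question is which surfaces provide them.

Routh \cite{routh} found that surfaces of revolution do. Borisov, Mamaev and Kilin \cite{BMK} extended his two integrals to surfaces of revolution that rotate about their axis, and the resulting quasi-periodic dynamics is described in \cite{hermans,zenkov,FS,DFS}. Much less is known about other surfaces. Cylinders and certain cones are treated in \cite{routh,BMK}. On quadrics there is one additional integral, and numerical experiments indicate that on a triaxial ellipsoid there is no second one \cite{BMK}. We are not aware of other integrable cases, nor of any classification of the integrable surfaces.

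Our first result, in Section 3, is that this list misses an infinite-dimensional family. In the absence of forces, the system has four independent first integrals, linear in the velocities, whenever the center of the sphere moves on a surface of {\it constant Gaussian curvature} (Theorem \ref{thm1}). Such surfaces depend on arbitrary functions and in general have no symmetry. The motions can be described explicitly, and the well known superintegrability of the sphere on a turntable is an instance of the same mechanism. Conversely, no other analytic surface gives four independent polynomial first integrals (Theorem \ref{thm2}).

In Section 4 we prove a converse of the integrability results of \cite{routh,BMK,FS}. We consider surfaces whose complex extension has a curve of points with isotropic, nonconstant normal direction. All polynomial graphs other than cylinders have this property, and so do the generic algebraic surfaces of each degree $\ge2$. On such a surface, two additional first integrals polynomial in the velocities exist only if the system is axially symmetric (Theorem \ref{thm3}). The degree of the integrals is arbitrary, they need only be defined over a small piece of the surface, and no parameter is assumed to be small. The theorem does need an arithmetic condition on the moment of inertia, which is met by the homogeneous solid sphere and by the thin shell.

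Theorem \ref{thm3} is a nonholonomic analogue of the polynomial Birkhoff conjecture for billiards, settled by Bolotin, Bialy and Mironov, and Glutsyuk \cite{bolotin,BM,glutsyuk}. From those works we take the idea of looking at complex points with isotropic tangent. The use of leading parts of first integrals goes back to Poincar\'e and Ziglin \cite{ziglin}. What is specific to the rolling sphere is that its moment of inertia produces an irrational exponent at the isotropic points. This allows us to replace integrals of any degree with integrals of degree one.

Throughout the paper surfaces are connected, oriented and real analytic. A `surface of revolution' may be an open piece of one. As in \cite{routh,BMK,FS}, the surface that we assign is the one on which the {\it center} of the sphere moves.

\section{The sphere on an arbitrary rotating surface}

\subsection{The equations of motion}
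The sphere has unit mass and radius, its center of mass is at its center, and its moment of inertia about every diameter is $c>0$. We write
$$
  \mu=\frac c{1+c}\,.
$$
Thus $\mu=2/7$ for a homogeneous solid sphere, $\mu=2/5$ for a thin shell, and $\mu\le2/5$ whenever the mass is contained in the sphere.

The supporting surface rotates with angular velocity $\Omega$ about the vertical $z$-axis, of unit vector $e$, and we use a frame that rotates with it. In this frame the center $q=(q_1,q_2,z)$ moves on a fixed surface $\Sigma$. We denote by $n$ the unit normal of $\Sigma$ directed from the contact point to the center, by $S=-dn$ the shape operator and by $K=\det S$ the Gaussian curvature. Moreover $n_z=n\cdot e$, $J=n\times{}$ is the rotation by a right angle in the tangent planes, and $\nabla$ and $D/dt$ are the gradient and the covariant derivatives on $\Sigma$.

Let $u=\dot q$ and let $w$ be the angular velocity of the sphere relative to the rotating frame. The constraint is $u=w\times n$, so that $w=Ju+\sigma n$ with $\sigma\in\R$. Eliminating the reaction force between the balance equations of momentum and angular momentum gives
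$$
  c\,(\dot w+\Omega\, e\times w)
  =-n\times\big(\dot u+2\Omega\, e\times u+\Omega^2e\times(e\times q)+g\,e\big),
$$
where $g$ is the acceleration of gravity. The tangential and normal components of this equation are
\begin{equation}\label{eom}
\begin{aligned}
  \frac{Du}{dt}&=-\mu\sigma JSu+\Omega\big(\mu\sigma\nabla z-(2-\mu)n_zJu\big)-\nabla V,\\
  \dot\sigma&=-Su\cdot Ju-\Omega\,u\cdot\nabla z,
\end{aligned}
\end{equation}
with $V=(1-\mu)\big(gz-\frac12\Omega^2(q_1^2+q_2^2)\big)$. Together with $\dot q=u$, they define the $\mathrm{SO(3)}$-reduced system on $T\Sigma\times\R\ni(q,u,\sigma)$, that we simply call {\it the system}. It preserves the natural volume and the moving energy
$$
  E=\tfrac12\big(|u|^2+\mu\sigma^2\big)+V .
$$
We say that the system is {\it free} if $g=\Omega=0$. We say that it is {\it axially symmetric} if $\Sigma$ is a surface of revolution whose axis is vertical when $g\ne0$, and is the $z$-axis when $\Omega\neq0$.

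\subsection{Polynomial first integrals}
By a {\it polynomial first integral} we mean a first integral of (\ref{eom}) that is a polynomial in $(u,\sigma)$, with coefficients that are smooth on some connected open subset of $\Sigma$.

\begin{definition}
The system is {\rm integrable} if, over some open subset of $\Sigma$, it has three functionally independent polynomial first integrals. It is {\rm superintegrable} if it has four.
\end{definition}

For the free system nothing changes if one allows first integrals that are analytic near a state with $u=0$, $\sigma=0$. Indeed, the equations are homogeneous in $(u,\sigma)$, so the homogeneous parts of a first integral are first integrals.

We will need to continue polynomial first integrals to the complex domain. The scalar product is extended bilinearly to $\C^3$, and a vector $N\neq0$ is {\it isotropic} if $N\cdot N=0$. If $a,b$ are the components of $u$ in an orthonormal frame, then the vector field of the system, and any multiple of it by a function of $q$, has the form
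\begin{equation}\label{form}
  X=aZ_1+bZ_2+P_1\partial_a+P_2\partial_b+P_3\partial_\sigma .
\end{equation}
Here $Z_1,Z_2$ are vector fields on the surface and the $P_i$ are polynomials of degree $\le2$ in $(a,b,\sigma)$. The following proposition adapts the classical prolongation argument for Killing tensors.

\begin{proposition}\label{prop1}
Let $F$ be a polynomial first integral.
\begin{itemize}
\item[i.] The coefficients of $F$ are analytic. They can be continued along any path, in a complex extension of $\Sigma$, on which the normal is not isotropic.
\item[ii.] Assume that (\ref{form}) holds on the set $\zeta\ne0$ of a bidisc with coordinates $(\zeta,s)$. Assume that $Z_1,Z_2$ form a basis of the module generated by $\zeta\partial_\zeta$ and $\zeta^k\partial_s$ over the holomorphic functions, for some $k\ge0$. Assume also that the quadratic terms of the $P_i$ are holomorphic and that the other terms have at most poles on $\zeta=0$. Then the coefficients of any branch of $F$ are finite sums of terms $\zeta^\nu(\log\zeta)^l\varphi(\zeta,s)$, with $\nu\in\C$, $l\ge0$ and $\varphi$ holomorphic.
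\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $d$ be the degree of $F$ and $F_{ij}=Z_1^iZ_2^jF$. Applying $Z_1^iZ_2^j$ with $i+j=d$ to $XF=0$ expresses $aF_{i+1,j}+bF_{i,j+1}$ linearly through derivatives of order $\le d$ of the coefficients of $F$. The homogeneous equations $aF_{i+1,j}+bF_{i,j+1}=0$ imply $a^{d+1}F_{d+1,0}=\pm b^{d+1}F_{0,d+1}$, so they have no nonzero solution of degree $\le d$. We can therefore solve for all derivatives of order $d+1$. Hence the vector $W$ of the coefficients of the $F_{ij}$, $i+j\le d$, satisfies linear equations
$$
  Z_1W=A_1W,\qquad Z_2W=A_2W .
$$
The entries of $A_1,A_2$ are polynomials in the coefficients of the $P_i$, in the components of $[Z_1,Z_2]$ in the basis $Z_1,Z_2$, and in their derivatives along $Z_1,Z_2$. Solutions of such linear equations are analytic and continue along all paths on which the data are holomorphic.

(ii) Multiply $X$ and the variables $a,b,\sigma$ by the same high power of $\zeta$. This preserves the form (\ref{form}) and makes the $P_i$ holomorphic. Then $\zeta\partial_\zeta W=AW$ with $A$ holomorphic, so $W$ grows in sectors at most like a power of $1/|\zeta|$. Moreover, the branches of $W$ span a finite-dimensional space. Putting the monodromy in Jordan form gives the conclusion.
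\end{proof}

\section{Surfaces of constant curvature}

\subsection{Example}
For the free system, consider the vector $m=Ju+\mu\sigma n\in\R^3$, which is proportional to the angular momentum about the contact point. Equations (\ref{eom}) give
$$
  \dot m=-(1-\mu)\,\dot\sigma\,n .
$$
If $\Sigma$ is a sphere, then $\dot\sigma=0$ and $m$ is constant. Since $m\cdot u=0$, the center moves on a plane section of $\Sigma$. The same would be true on every surface for the unphysical value $\mu=1$.

Now, the free equations with any $\mu$ become those with $\mu=1$ when they are written in terms of $\sqrt\mu\,\sigma$ and $\sqrt\mu\,S$. They appear in this form in \cite{CFZ,FH}, where \cite{FH} also allows an arbitrary symmetric tensor in place of $\sqrt\mu\,S$. The tensor $\sqrt\mu\,S$ satisfies the Codazzi equation, but it misses the Gauss equation of a surface in $\R^3$ by $(1-\mu)K$. If $K$ is constant, this defect can be absorbed by curving the ambient space, much as in Lawson's correspondence for constant mean curvature \cite{lawson}.

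\subsection{Superintegrability}
Let $\Sigma$ be simply connected with constant curvature $K$, and put $k=(1-\mu)K$. Let $\mathbb M_k$ be the three-dimensional space form of curvature $k$. We realize it as $\R^3$ if $k=0$, and as (a sheet of) the quadric $\langle\Phi,\Phi\rangle=1/k$ in Euclidean or Lorentzian $\R^4$ otherwise. Its {\it planes} are its totally geodesic surfaces. Since $K=k+\det(\sqrt\mu\,S)$, Bonnet's theorem gives an isometric immersion
$$
  \Phi:\Sigma\to\mathbb M_k
$$
with unit normal $\tilde n$ and shape operator $\sqrt\mu\,S$. We identify tangent vectors with their images under $\Phi$.

\begin{theorem}\label{thm1}
Assume that $g=0$ and that $\Sigma$ is simply connected and has constant Gaussian curvature.
\begin{itemize}
\item[1.] If $\Omega=0$, the system has four first integrals linear in $(u,\sigma)$, which are independent wherever $u\neq0$. Along every motion, $\Phi(q)$ stays in a plane of $\mathbb M_k$.
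\item[2.] If $\Omega\ne0$ and $\Sigma$ is part of a surface of revolution about the $z$-axis, then the equations of motion in the inertial frame have four functionally independent first integrals of degree one in the velocities.
\end{itemize}
\end{theorem}

\begin{proof}
We treat both cases in the inertial frame. Let $U=\Omega\,e\times q$ and $\varpi=\Omega n_z$, which vanish in the first case. The field $U$ is tangent to $\Sigma$ and satisfies
$$
  \nabla U=\varpi J,\qquad JSU=-\Omega\nabla z,\qquad \nabla\varpi=KJU,\qquad \nabla V=(1-\mu)\varpi JU .
$$
In the inertial frame the center has velocity $v=u+U$, and the covariant derivative of $u$ gains the term $\varpi Ju$. Hence (\ref{eom}) becomes
$$
  \frac{Du}{dt}=-\mu\sigma JSv-(1-\mu)\varpi Jv,\qquad \dot\sigma=-Sv\cdot Ju .
$$
Define $m=Ju+\sqrt\mu\,\sigma\,\tilde n$. The Gauss--Weingarten formulas of $\Phi$ give
\begin{align*}
  \frac d{dt}Ju&=\mu\sigma Sv+(1-\mu)\varpi v+\sqrt\mu\,(Sv\cdot Ju)\,\tilde n-k\,(v\cdot Ju)\,\Phi,\\
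  \frac d{dt}\big(\sqrt\mu\,\sigma\tilde n\big)&=-\sqrt\mu\,(Sv\cdot Ju)\,\tilde n-\mu\sigma Sv .
\end{align*}
Since $-k\,v\cdot Ju=k\,v\cdot JU=(1-\mu)\dot\varpi$, adding these equations shows that
\begin{equation}\label{vector}
  m-(1-\mu)\,\varpi\,\Phi=\text{const}.
\end{equation}
If $k\ne0$, these are four first integrals. If $k=0$ they are three. In that case $\varpi$ is constant and $JU=\nabla\chi$ for a function $\chi$, because $\nabla(JU)$ is symmetric, and a fourth integral is $m\cdot\Phi-\frac12(1-\mu)\varpi|\Phi|^2+\chi$.

Assume now $\Omega=0$. If $k\ne0$, then $m$ is constant and $\langle m,\Phi(q)\rangle=0$. If $k=0$, then $m$ and $m\cdot\Phi(q)$ are constant. In both cases $\Phi(q)$ stays in a plane. At fixed $q$, the vector $m$ ranges over the whole tangent space of $\mathbb M_k$ at $\Phi(q)$. A displacement $\delta q=Ju$ gives $\langle m,\delta\Phi\rangle=|u|^2$, and hence a fourth independent variation of the integrals if $u\neq0$.

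If $\Omega\neq0$, the linear parts of the four integrals are those just considered. The integrals are therefore functionally independent.
\end{proof}

\begin{remarks}
(i) Away from umbilics, surfaces with constant $K<0$ or $K>0$ correspond to the solutions of the sine-Gordon or of the elliptic sinh-Gordon equation. The surfaces of Kuen and of Sievert are classical examples without continuous symmetries. The theorem also covers all developable surfaces. By the theorems of Hilbert and Liebmann, the only complete example with $K\ne0$ is the sphere.

(ii) Let $K>0$ and $\Omega=0$. If $|u|/|\sigma|$ is small and nonzero, the plane is almost tangent to the locally strictly convex surface $\Phi(\Sigma)$ and cuts it transversally in a small oval. All these reduced motions are periodic. Since $\mathrm{SO(3)}$ has rank one, the reconstruction theorem of Field and Krupa \cite{field,krupa} shows that the unreduced motions are quasi-periodic with at most two frequencies. This gives, in the weightless case, a family of surfaces with the kind of degeneracy asked about at the end of \cite{FS}.

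(iii) For a horizontal plane, (\ref{vector}) gives the three classical integrals of the sphere on a turntable. The fourth integral is then equivalent to the moving energy found in \cite{FS}.
\end{remarks}

\subsection{First integrals of degree one}
We return to arbitrary $\Sigma$, $g$ and $\Omega$. A polynomial of degree one can be written as
$$
  L=JY\cdot u+f\sigma+h
$$
with a vector field $Y$ and functions $f,h$ on $\Sigma$. Given a further function $\lambda$, define the 1-forms
$$
  \eta_1=\nabla Y+fS-\lambda\,\Id,\qquad
  \eta_2=df-\mu(SY)^\flat,\qquad
  \eta_3=d\lambda+(1-\mu)KY^\flat ,
$$
the first of which is vector-valued. By (\ref{eom}),
\begin{equation}\label{Ldot}
\begin{aligned}
  \dot L={}&-\eta_1(u)\cdot Ju+\sigma\,\eta_2(u)+\mu\Omega\,\sigma\,JY\cdot\nabla z\\
  &+\big(\nabla h-\Omega(2-\mu)n_zY-\Omega f\nabla z\big)\cdot u-JY\cdot\nabla V .
\end{aligned}
\end{equation}
For a vector-valued 1-form $\eta$, write $\eta^{\wedge}(v,v')=\eta(v)\cdot v'-\eta(v')\cdot v$. The Codazzi equation and the identities $d^\nabla\nabla Y=-KY^\flat\wedge\Id$ and $(SY)^\flat\wedge S=KY^\flat\wedge\Id$ give
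\begin{equation}\label{bianchi}
\begin{gathered}
  d^\nabla\eta_1=\eta_2\wedge S-\eta_3\wedge\Id,\qquad
  d\eta_2=-\mu(S\eta_1)^\wedge,\\
  d\eta_3=(1-\mu)\big(dK\wedge Y^\flat+K\eta_1^\wedge\big).
\end{gathered}
\end{equation}

\begin{proposition}\label{prop2}
\begin{itemize}
\item[i.] An axially symmetric system is integrable {\rm\cite{routh,BMK,FS}}.
\item[ii.] Assume that $K$ is not constant and that there are two first integrals of degree one whose linear parts are linearly independent at some point of $\Sigma$. Then the system is axially symmetric.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Away from the axis, let $e_1$ be the unit tangent to the meridians and $e_2=Je_1$. Let $\kappa_1,\kappa_2$ be the principal curvatures and $\nabla_{e_2}e_1=\gamma e_2$. Take $Y=\rho e_1$, with $\rho,f,h$ functions of the arclength of the meridian. By (\ref{Ldot}), $L$ is a first integral if
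$$
  \rho'=\gamma\rho+(\kappa_2-\kappa_1)f,\qquad f'=\mu\kappa_1\rho,\qquad h'=\Omega\big((2-\mu)n_z\rho+fz'\big).
$$
This gives two integrals that do not involve $u\cdot e_1$. Together with $E$ they are independent.

(ii) If $L$ is a first integral, then (\ref{Ldot}) gives $\eta_2=0$ and, for a suitable $\lambda$, $\eta_1=0$. By (\ref{bianchi}) it follows that $\eta_3=0$ and then that $dK\wedge Y^\flat=0$. Thus $Y=\rho\nabla K$. Differentiating $Y\cdot J\nabla K=0$ along $\nabla K$ gives
$$
  \rho\;\nabla K\cdot\nabla_{\nabla K}(J\nabla K)-f\;S\nabla K\cdot J\nabla K=0 .
$$
This holds for two independent pairs $(\rho,f)$, one of which has $\rho\ne0$. Using also the terms of lower degree in (\ref{Ldot}), we obtain
\begin{equation}\label{four}
\begin{gathered}
  S\nabla K\cdot J\nabla K=0,\qquad \nabla K\cdot\nabla_{\nabla K}(J\nabla K)=0,\\
  \Omega\,J\nabla K\cdot\nabla z=0,\qquad J\nabla K\cdot\nabla V=0 .
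\end{gathered}
\end{equation}

It remains to show that (\ref{four}) implies axial symmetry. We work on an open set without umbilics where $K\ne0$ and $dK\neq0$. There $e_1=\nabla K/|\nabla K|$ and $e_2=Je_1$ are principal directions, $\nabla_{e_1}e_1=0$, and $\nabla_{e_2}e_1=\gamma e_2$ for some $\gamma$. The Codazzi equations read $e_2\kappa_1=0$ and $e_1\kappa_2=(\kappa_1-\kappa_2)\gamma$. Since $e_2K=0$ we have $e_2\kappa_2=0$, and since $[e_1,e_2]=-\gamma e_2$ we have $e_2\gamma=0$.

In suitable curvature-line coordinates, both fundamental forms are therefore independent of the second coordinate. Hence the $e_2$-lines are orbits of a one-parameter group of rigid motions. Their curvature vector $\kappa_2n-\gamma e_1$ has derivative $-(\kappa_2^2+\gamma^2)e_2$, so they are circles and the group consists of rotations. By analyticity, its generator is tangent to all of $\Sigma$. Finally, by (\ref{four}), $V$ and $\Omega z$ are constant on the circles. So the circles are horizontal if $g\ne0$ or $\Omega\neq0$, and are centered on the $z$-axis if $\Omega\ne0$.
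\end{proof}

\begin{remark}
The derivation of (\ref{four}) uses only differentiation and linear algebra. It remains valid if the coefficients of the two integrals belong to a differential field that extends the field of meromorphic germs at a point, for instance a field of formal series. We will use it in this form.
\end{remark}

\subsection{Necessity of constant curvature}
The term $dK\wedge Y^\flat$ in (\ref{bianchi}) makes the small oscillations of a spinning sphere drift. This leads to a converse of Theorem \ref{thm1}.

\begin{theorem}\label{thm2}
The free system is superintegrable if and only if $\Sigma$ has constant Gaussian curvature.
\end{theorem}

\begin{proof}
Assume that there are four independent polynomial first integrals and that $K$ is not constant. Choose a point $q_0$ of their domain with $K\ne0$ and $dK\ne0$, and an orthonormal frame $e_1$, $e_2=Je_1$ that is principal at $q_0$. We work in a complex neighbourhood of $q_0$, with complex time.

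{\it The return map is the identity.} Consider initial data on the section $b=0$, with $(q,a,\sigma)$ close to $(q_0,0,1)$. Write $u=a_0\hat u$, where $a_0$ is the initial value of $a$. The equations become
$$
  \dot q=a_0\hat u,\qquad \dot{\hat u}=-\mu\sigma JS\hat u+O(a_0),\qquad\dot\sigma=O(a_0^2).
$$
Since $(JS)^2=-K\,\Id$, for $a_0=0$ the vector $\hat u$ is periodic with period $2\pi/(\mu\sigma\sqrt K)$ and has zero mean. It crosses the section transversally because $\kappa_1\ne0$. Hence there is a holomorphic return map $T$ on the section, and $T=\mathrm{id}+O(a^2)$.

It follows that $\log T^*=\sum_{j\ge1}(-1)^{j-1}(T^*-1)^j/j$ is a well defined derivation of the ring of formal power series at $(q_0,0,1)$. It annihilates the restrictions of the four integrals. These restrictions are independent, because the section is transversal to the flow where $a\neq0$. The section has dimension four, so $\log T^*=0$ and $T=\mathrm{id}$.

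{\it The return map is not the identity.} Let $\xi$ be normal coordinates centered at $q_0$ and $dA$ the area form. Choose $Y(q_0)$ so that $(1-\mu)\,dK\wedge Y^\flat=C\,dA$ at $q_0$ with $C\ne0$, and put $f(q_0)=\lambda(q_0)=0$. Extend $Y,f,\lambda$ by requiring that $\eta_1,\eta_2,\eta_3$ vanish on the radial vector field $\xi$. This is a linear differential equation along each ray.

If a 1-form $\eta$ vanishes on $\xi$, then by Cartan's formula its part with coefficients of degree $j$ is $1/(j+1)$ times the corresponding part of $\iota_\xi d\eta$. With $\vartheta=\iota_\xi dA$, equations (\ref{bianchi}) thus give in turn
\begin{gather*}
  \eta_3=\frac C2\,\vartheta+O(|\xi|^2),\qquad
  \eta_1=\frac C6\,\vartheta\,\xi+O(|\xi|^3),\\
  \eta_2=\frac{\mu C}{24}\,(S\xi\cdot\xi)\,\vartheta+O(|\xi|^4).
\end{gather*}
Consider the solution that starts on the section at $\xi=\epsilon e_2$, $u=\epsilon\mu\kappa_2e_1$, $\sigma=1$, with $\kappa_2$ evaluated at $q_0$. Up to its return time it satisfies $u=-\mu JS\xi+O(\epsilon^2)$ and $S\xi\cdot\xi=\kappa_2\epsilon^2+O(\epsilon^3)$. Therefore $\vartheta(u)$ and $-\xi\cdot Ju$ both equal $-\mu\kappa_2\epsilon^2+O(\epsilon^3)$. By (\ref{Ldot}), the function $L=JY\cdot u+f\sigma$ satisfies
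$$
  \dot L=\Big(\frac16-\frac1{24}\Big)C\mu^2\kappa_2^2\,\epsilon^4+O(\epsilon^5).
$$
For small $\epsilon\ne0$, $L$ does not come back to its initial value. This contradicts $T=\mathrm{id}$.
\end{proof}

\section{A converse of Routh's theorem}

\subsection{The result}
Theorem \ref{thm1} shows that, without some hypothesis on the surface, integrability does not imply symmetry. We use the following one.
\begin{itemize}
\item[(H)] $\Sigma$ extends to a connected complex analytic surface $\Sigma_\C$ immersed in $\C^3$, and $\Sigma_\C$ contains an irreducible curve $\Gamma$ along which the normal is isotropic and has nonconstant direction.
\end{itemize}

\begin{theorem}\label{thm3}
Assume that $\mu\le2/5$ and that $\sqrt\mu$ is irrational, as is the case for the homogeneous solid sphere and for the thin shell. Let $\Sigma$ satisfy {\rm(H)}. Then, for all values of $g$ and $\Omega$, the system is integrable if and only if it is axially symmetric.
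\end{theorem}

\begin{proposition}\label{prop3}
Hypothesis {\rm(H)} holds for the connected open subsets of:
\begin{itemize}
\item[i.] The graph $z=f(q_1,q_2)$ of any real polynomial, unless it is a cylinder (planes included).
\item[ii.] Any surface $P=0$ other than a sphere, where $P$ is a real polynomial of degree $d\ge2$ such that $dP\neq0$ on the zero set of $P$ in $\C^3$ and the homogeneous part $P_d$ defines a nonsingular curve in $\C\mathrm P^2$.
\end{itemize}
\end{proposition}

\begin{proof}
In both cases $\Sigma_\C$ is a nonsingular irreducible algebraic surface, and the points with isotropic normal form a curve with finitely many components. It suffices to show that infinitely many isotropic directions occur as normals.

(i) A complete flat surface in $\R^3$ is a cylinder \cite{HN}. Hence the Hessian determinant of $f$ is not identically zero, and the gradient map $\C^2\to\C^2$ of $f$ is dominant. By a theorem of Jelonek \cite{jelonek}, the set of values at which a dominant polynomial map of $\C^2$ is not proper is either empty or an algebraic curve covered by images of nonconstant polynomial maps $\C\to\C^2$. All other values are attained. The conic $(p_1+ip_2)(p_1-ip_2)=-1$ contains no such image, so all but finitely many of its points are attained. They correspond to isotropic normals $(-p_1,-p_2,1)$.

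(ii) Let $N$ be isotropic. The conditions $P=0$ and $\operatorname{grad}P\parallel N$ are three equations, so they have a solution in $\C\mathrm P^3$. If this solution is at infinity, then $N$ belongs to the dual of the curve $P_d=0$. This happens for finitely many isotropic directions, unless the dual curve is the conic $N\cdot N=0$. In that case $P_d$ is a multiple of $q\cdot q$ and the surface is a sphere.
\end{proof}

\begin{corollary}
Consider a homogeneous solid sphere.
\begin{itemize}
\item[1.] Let $\Sigma$ be the graph of a polynomial $f$, not a cylinder, and let $\Omega\ne0$. The system is integrable if and only if $f$ is a polynomial in $q_1^2+q_2^2$.
\item[2.] On a triaxial ellipsoid, the free system has no real analytic first integral independent of the energy and of the quadratic integral of {\rm\cite{BMK}}.
\end{itemize}
\end{corollary}

The rest of this section is the proof of Theorem \ref{thm3}. By Proposition \ref{prop2}, we need only show that an integrable system is axially symmetric. We expand the first integrals near $\Gamma$, where two cases arise. In the main one we construct two formal first integrals of degree one. In the other we show that three independent first integrals cannot exist.

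\subsection{The surface near $\Gamma$}
Near a generic point of $\Gamma$, normalize a holomorphic normal field $N$ by $N_2-iN_3=1$, and put $y=N_1$ and $\tau^2=-N\cdot N$. Then
$$
  N=\Big(y,\ \tfrac12(1-y^2-\tau^2),\ \tfrac i2(1+y^2+\tau^2)\Big).
$$
The function $\tau^2$ does not vanish identically, since $\Sigma$ is real. The function $y$ is not constant on $\Gamma$, by (H). Hence, near a generic point of $\Gamma$, there are coordinates $(x,y)$ on $\Sigma_\C$ with
$$
  \Gamma=\{x=0\},\qquad\tau^2=x^r\quad\text{for an integer } r\ge1 .
$$
The unit normal is $n=\pm iN/\tau$. The vectors $f_1=\tau\,(0,-1,i)-N/\tau$ and $f_2=(1,-y,iy)$ form an orthonormal tangent frame, and
\begin{equation}\label{gauss}
  d\Big(\frac N\tau\Big)=\frac{f_1\,d\tau+f_2\,dy}\tau,\qquad
  df_1\cdot f_2=-\frac{dy}\tau,\qquad
  dn\cdot dn=-\frac{d\tau^2+dy^2}{\tau^2}.
\end{equation}
The vectors $\tau f_1$ and $f_2$ are holomorphic and independent also on $\Gamma$. Therefore
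$$
  dq=\tau\alpha\,f_1+\theta\,f_2,
$$
where $\alpha=\alpha_1dx+\alpha_2dy$ and $\theta=\theta_1dx+\theta_2dy$ are holomorphic and $\alpha\wedge\theta$ vanishes nowhere. The symmetry of $S$ means that $\tau\alpha\wedge d\tau+\theta\wedge dy=0$, that is,
\begin{equation}\label{symm}
  \theta_1=\tfrac r2\,x^{r-1}\alpha_2 .
\end{equation}
If $\theta_2$ vanishes identically on $\Gamma$, then $\Gamma$ is a null curve. This case is treated in Section \ref{null}. Until then we work near a point of $\Gamma$ where $\theta_2\ne0$.

\subsection{The equations of motion near a non-null curve}
The curvature lines are given by $\tau\alpha\,dy-\theta\,d\tau=0$, or
$$
  x\,\alpha\,dy-\tfrac r2\,\theta\,dx=0 .
$$
On $\Gamma$ this quadratic equation has the two distinct roots $dx=0$ and $\theta=0$. So there are holomorphic curvature-line coordinates, which we call $(x,s)$, with $\Gamma=\{x=0\}$. A {\it unit} will be a holomorphic function of $(x,s)$ without zeros. In the new coordinates $\tau^2/x^r$ is a unit.

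Write the metric as $H_1^2dx^2+H_2^2ds^2$, with signs such that $e_1=H_1^{-1}\partial_x$ and $e_2=H_2^{-1}\partial_s$ satisfy $e_2=Je_1$. Let $\kappa_1,\kappa_2$ be the principal curvatures and
$$
  \gamma_1=-\frac{\partial_sH_1}{H_1H_2},\qquad\gamma_2=\frac{\partial_xH_2}{H_1H_2},\qquad A=x\kappa_1H_1 .
$$
The metric equals $\tau^2\alpha^2+\theta^2$, so $H_2$ and $x^{-r/2}H_1$ are units. Hence $\gamma_1$ and $H_1\gamma_2$ are holomorphic.

Next, compare $dn\cdot dn=(\kappa_1H_1dx)^2+(\kappa_2H_2ds)^2$ with (\ref{gauss}). Since $\partial_sy$ is a unit, $x^{r/2}\kappa_2$ is a unit, and the absence of a mixed term gives $\partial_xy=O(x^{r-1})$. It follows that $A$ is a unit with $A^2=-r^2/4$ on $\Gamma$. In particular $K$ has a pole on $\Gamma$ and {\it is not constant}. Finally, the Codazzi equation $\partial_x\kappa_2=(\kappa_1-\kappa_2)H_1\gamma_2$ gives $A\gamma_2/\kappa_2=-r/2$ on $\Gamma$, whence
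\begin{equation}\label{ratio}
  \gamma_2/\kappa_2=\pm i\qquad\text{on }\Gamma .
\end{equation}

Write $u=ae_1+be_2$ and let $X$ be the vector field (\ref{eom}) multiplied by $xH_1$. Then $X=X'+X''$ with
\begin{align*}
  X'&=a\,x\partial_x+xH_1\big[\,b(\gamma_2b+\mu\kappa_2\sigma)\partial_a-a(\gamma_2b+\mu\kappa_1\sigma)\partial_b+(\kappa_1-\kappa_2)ab\,\partial_\sigma\big],\\
  X''&=xH_1\big[H_2^{-1}b\,\partial_s+\gamma_1a(b\partial_a-a\partial_b)\big]+\cdots .
\end{align*}
The dots stand for the terms that contain $g$ or $\Omega$. They are of lower degree in the velocities and are meromorphic in $(x^{1/2},s)$. Item ii.\ of Proposition \ref{prop1} applies with $\zeta=x^{1/2}$. We put
$$
  \beta=1+\frac r2,\qquad\delta=\frac r2\sqrt\mu ,
$$
and note that $\delta$ is irrational.

Along the orbits of $X'$, the pair $(b,\sigma)$ satisfies the linear equation
$$
  x\frac d{dx}\begin{pmatrix}b\\ \sigma\end{pmatrix}
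  =\begin{pmatrix}-xH_1\gamma_2&-\mu A\\ A-xH_1\kappa_2&0\end{pmatrix}\begin{pmatrix}b\\ \sigma\end{pmatrix}.
$$
It has a regular singular point with exponents $\pm\delta$, whose difference is not an integer. Hence there are linear forms $\ell_\pm$ in $(b,\sigma)$, with holomorphic coefficients, such that $X'\ell_\pm=\pm\delta\,a\,\ell_\pm$. We normalize them so that on $\Gamma$ they are $b\pm i\sqrt\mu\,\sigma$, in some order. Since $X'$ preserves $a^2+b^2+\mu\sigma^2$, it has the first integrals $s$ and
\begin{equation}\label{IG}
  I_\pm=x^{\mp\delta}\ell_\pm,\qquad G=a^2+b^2+\mu\sigma^2-\ell_+\ell_-=a^2+xQ .
\end{equation}
Here $Q$ is a quadratic form in $\ell_\pm$ with holomorphic coefficients. We denote its value on $\Gamma$ by
$$
  Q_0=c_+\ell_+^2+c_0\ell_+\ell_-+c_-\ell_-^2 .
$$

In the variables $(x,s,\ell_+,\ell_-,G)$ we have $X'=a\cD$, where
$$
  \cD=x\partial_x+\delta\,(\ell_+\partial_{\ell_+}-\ell_-\partial_{\ell_-}).
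$$
From $X'G=0$ we get $\cD(xQ)=-2X'a$. By (\ref{ratio}), $\cD(xQ_0)$ is thus a nonzero multiple of $x\,b\,(\pm ib+\mu\sigma)$. Since $\mu\ne\sqrt\mu$, neither of the two linear factors is proportional to $\ell_+$ or $\ell_-$. Therefore
\begin{equation}\label{cpm}
  c_+\ne0,\qquad c_-\ne0 .
\end{equation}

\subsection{Formal series}
Let $\F$ be the algebraic closure of the field of germs of meromorphic functions of $s$. The derivation $\partial_s$ extends to $\F$, and its constants are $\C$. Fix a large real number $B$ such that $1,\delta,B$ are linearly independent over $\mathbb Q$. To a monomial
$$
  x^\nu(\log x)^l\,\ell_+^i\ell_-^j\,G^m a^\varepsilon
  \qquad(\nu\in\C,\ l\ge0,\ i,j,m\in\Z,\ \varepsilon\in\{0,1\})
$$
we assign the {\it degree} $i+j+2m+\varepsilon$, the {\it order} $\nu+m+\varepsilon/2$ and the {\it weight}
$$
  \wt=\operatorname{Re}(\text{order})-B\cdot\text{degree}.
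$$
Let $\cR$ be the ring of series of such monomials, with coefficients in $\F$, that have finitely many terms below any given weight. Products are computed with $a^2=G-xQ$. An element is called {\it polynomial} if its terms have $i,j,m\ge0$ and bounded degree. By Proposition \ref{prop1}, polynomial first integrals can be continued to our neighbourhood and expanded in $\cR$. If they are independent, some Jacobian minor of their expansions is nonzero.

The weight of $F\in\cR$ is the least weight of its terms, and its {\it leading part} $[F]$ is the sum of the terms of that weight. Leading parts belong to the graded ring $\cR_0$ of finite sums of monomials, in which
$$
  a^2=\Delta:=G-xQ_0 .
$$
Both rings are integral domains. An element whose leading part is a single term without $a$ and $\log x$ is invertible.

The fields $X'$ and $X''$ act on $\cR$ as derivations. The first raises weights by at least $\frac12-B$ and induces the derivation $X_0=a\cD$ of $\cR_0$. If $B$ is large enough, the second raises weights by at least $\beta-B$, which is more. Hence $[XF]=X_0[F]$ whenever $X_0[F]\ne0$. Moreover,
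\begin{equation}\label{Xs}
  [Xs]=\psi_0\,x^\beta(\ell_++\ell_-)\qquad\text{with }0\ne\psi_0\in\F .
\end{equation}

We call $M=I_+^iI_-^jG^m$, with $(i,j,m)\in\Z^3$, an {\it invariant monomial}. Its weight is
\begin{equation}\label{wtM}
  \wt M=m-\delta(i-j)-B(i+j+2m),
\end{equation}
so distinct invariant monomials have distinct weights. The next proposition is the core of the proof. Its last item says that the drift (\ref{Xs}) along $\Gamma$ cannot be compensated.

\begin{proposition}\label{prop4}
\begin{itemize}
\item[i.] The kernel of $X_0$ in $\cR_0$ is spanned over $\F$ by the invariant monomials.
\item[ii.] If a polynomial $P\in\cR_0$ is in the image of $X_0$, then it is the image of a polynomial.
\item[iii.] Let $P\in\cR_0$ be polynomial, $M$ an invariant monomial and $0\ne\psi\in\F$. If $P=0$, or if $M$ is not polynomial, then $P+\psi\,x^\beta(\ell_++\ell_-)M$ is not in the image of $X_0$.
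\end{itemize}
\end{proposition}

\begin{proof}
Write $h\in\cR_0$ as $h_0+ah_1$, with $h_0,h_1$ free of $a$. Then
$$
  X_0h=a\,\cD h_0+\cL h_1,\qquad \cL h_1=\Delta\,\cD h_1+\tfrac12(\cD\Delta)\,h_1 .
$$

(i) On a monomial, $\cD$ acts as $\nu+\delta(i-j)+\partial/\partial(\log x)$. Its kernel is thus spanned by the invariant monomials. Suppose that $\cL h_1=0$, with $h_1\ne0$ homogeneous in weight. Then $\cD(\Delta h_1^2)=0$, so $\Delta h_1^2$ is a single term. This is impossible, because $\Delta$ has more than one term.

(ii) Let $p$ be one of the variables $\ell_+,\ell_-,G$. Let $\Delta_p$ be obtained from $\Delta$ by setting $p=0$, and let $\cL_p$ be the operator $\cL$ with $\Delta_p$ in place of $\Delta$. By (\ref{cpm}), $\Delta_p$ has more than one term, so $\cL_p$ is injective by the argument just given. Let $\bar h$ be the sum of the terms of $h_1$ with the least exponent of $p$. Then $\cL_p\bar h\ne0$ is the sum of the terms of $\cL h_1$ with the least exponent of $p$.

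Therefore $h_1$ is polynomial whenever $\cL h_1$ is. Since $\cD$ preserves the exponents $i,j,m$, the nonpolynomial terms of $h_0$ can be dropped if $\cD h_0$ is polynomial.

(iii) Suppose that this element equals $X_0h$. If $P=0$, let $p$ be any of the three variables. Otherwise let $p$ be one that has a negative exponent in $M$. In both cases $P$ does not contribute to the terms with the least exponent of $p$. Since $\cL_p$ commutes with multiplication by $\psi M$, we obtain a solution $\bar h$, free of $p$, of
\begin{equation}\label{face}
  \cL_p\bar h=x^\beta(\ell_++\ell_-)\big|_{p=0}.
\end{equation}
By the injectivity of $\cL_p$, $\bar h$ has degree $-1$ and order $\beta-1$. It contains no logarithm, since otherwise the coefficient of the highest power of $\log x$ would be in the kernel of $\cL_p$.

If $p=G$, then $\bar h$ is a combination of the monomials $m_k=x^{\beta-1}\ell_+^k\ell_-^{-1-k}$, $k\in\Z$. With $\beta'=\beta-\frac12$,
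$$
  \cL_pm_k=-x\,m_k\Big(c_+\big(\beta'+(2k+2)\delta\big)\ell_+^2+c_0\big(\beta'+(2k+1)\delta\big)\ell_+\ell_-+c_-\big(\beta'+2k\delta\big)\ell_-^2\Big).
$$
The first and last coefficients never vanish, because $\beta'$ is a nonzero rational and $\delta$ is irrational. Taking the largest and the smallest $k$ that occur in $\bar h$, we find two terms of $\cL_p\bar h$ whose exponents of $\ell_+$ differ by at least $2$. This contradicts (\ref{face}).

If $p=\ell_-$, then $\bar h$ is a combination of the monomials $m_k=x^{\beta-1-k}\ell_+^{-1-2k}G^k$, and
$$
  \cL_pm_k=m_k\Big(\big(\beta-1-k-(2k+1)\delta\big)G-c_+\big(\beta'-k-2k\delta\big)x\ell_+^2\Big).
$$
Again neither coefficient vanishes. So $\cL_p\bar h$ has at least two terms, while the right-hand side of (\ref{face}) has one. The case $p=\ell_+$ is the same, with $\delta$ replaced by $-\delta$.
\end{proof}

\subsection{Reduction to first integrals of degree one}
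Assume that the system is integrable. A {\it formal integral} is an element $F\in\cR$ with $XF=0$. By item i.\ of Proposition \ref{prop4} and by (\ref{wtM}), a nonzero formal integral has leading part $\varphi M$, with $\varphi\in\F$ and $M$ an invariant monomial. Thus the formal integrals form a field, and the monomials that occur in this way form a subgroup $\Lambda$ of $\Z^3$.

\medskip
{\it Step 1: $M$ determines $\varphi$ up to a constant factor.} Taking quotients, it suffices to consider $[F]=\varphi$. Write $F=\Psi+h$, where $\Psi$ collects all terms that are multiples of invariant monomials. Then $X'\Psi=0$, so $X'h=-X''F$. If $\partial_s\varphi\neq0$, the right-hand side has leading part $-(\partial_s\varphi)[Xs]$. The left-hand side has leading part $X_0[h]$, because $[h]$ is not in the kernel of $X_0$. This contradicts item iii.\ of Proposition \ref{prop4} with $P=0$ and $M=1$.

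\medskip
{\it Step 2: $\Lambda=\Z^3$.} Choose formal integrals $F_1,\dots,F_\rho$ whose leading monomials form a basis of $\Lambda$. By Step 1, the leading part of any formal integral $F$ can be removed by subtracting a constant multiple of a product of integer powers of the $F_k$. We repeat this operation. All weights that appear are sums of the weight of a term of $F$ and of positive differences $\wt(\text{term of }F_k)-\wt F_k$. There are finitely many such sums below any bound, so the process converges.

Hence $dF$ is a combination of $dF_1,\dots,dF_\rho$. Since three formal integrals are independent, $\rho=3$. Moreover, if $[F]=\varphi M^k$, the binomial series defines a formal integral $F^{1/k}$ with leading part $\varphi^{1/k}M$. So $\Lambda=\Z^3$.

We fix formal integrals with leading monomials $I_+,I_-,G$. For every invariant monomial $M$, we denote by $F_M$ the product of their powers that has leading monomial $M$.

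\medskip
{\it Step 3: if $f\in\cR$ and $Xf\ne0$, then}
\begin{equation}\label{lead}
  [Xf]=X_0h+\psi\,x^\beta(\ell_++\ell_-)M .
\end{equation}
{\it Here $\psi\in\F$, and $h\in\cR_0$ and the invariant monomial $M$ have weights $\ge\wt f$. Each of the two summands is either zero or homogeneous of the same weight as $Xf$.}

As long as the leading part of $f$ is in the kernel of $X_0$, remove it by subtracting a multiple of some $F_M$ with coefficient in $\F$. As in Step 2, this gives
$$
  f=\sum_M\psi_MF_M+\tilde f,\qquad\psi_M\in\F,
$$
where either $\tilde f=0$ or $X_0[\tilde f]\ne0$. Therefore
$$
  Xf=\Big(\sum_M(\partial_s\psi_M)F_M\Big)Xs+X\tilde f .
$$
If they are nonzero, the two terms on the right have leading parts $\psi x^\beta(\ell_++\ell_-)M$ and $X_0[\tilde f]$. These cannot cancel, by item iii.\ of Proposition \ref{prop4} with $P=0$. This proves (\ref{lead}).

\medskip
{\it Step 4: there are polynomial formal integrals $L_\pm$ of degree one with leading monomials $I_\pm$.} Consider the polynomials $L$ of degree at most one such that $[L]=[F_{I_+}]$ and all exponents of $x$ belong to $-\delta+\frac12\Z$. One of them is $[F_{I_+}]$ itself. Suppose that $XL\ne0$ and let $P=[XL]$. This is a polynomial whose terms have a common degree $d\le2$ and a common order in $-\delta+\frac12\Z$.

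Apply Step 3 to $f=L-F_{I_+}$, which satisfies $Xf=XL$ and $\wt f>\wt I_+$. Suppose that $\psi\ne0$ in (\ref{lead}). Comparing weights by means of (\ref{wtM}), we see that $M=I_+^iI_-^jG^m$ has $i-j=1$ and degree $d-1\le1$. The only such polynomial monomial is $I_+$, which is excluded because $\wt M>\wt I_+$. Thus $M$ is not polynomial, and (\ref{lead}) contradicts item iii.\ of Proposition \ref{prop4}.

Hence $P=X_0h$, and by item ii.\ we may take $h$ polynomial. Since $X_0$ raises the degree by $1$ and the order by $\frac12$, we may also assume that $h$ has degree $d-1$ and exponents of $x$ in $-\delta+\frac12\Z$. Its weight is still larger than $\wt I_+$. So $L-h$ is a polynomial of the same kind as $L$, and $\wt X(L-h)>\wt XL$.

The weights of the $XL$ lie in the discrete set $-\delta+\frac12\Z-B\{0,1,2\}$. The iteration therefore stops or converges, and produces $L_+$. The construction of $L_-$ is the same.

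\medskip
The linear parts of $L_+$ and $L_-$ are linearly independent, because so are $I_+$ and $I_-$. Since $K$ is not constant, the Remark after Proposition \ref{prop2} shows that the identities (\ref{four}) hold near $\Gamma$. They involve only meromorphic functions on $\Sigma_\C$ and the sign of $n$, so by analytic continuation they hold on $\Sigma$. As shown in the proof of Proposition \ref{prop2}, the system is axially symmetric. This proves Theorem \ref{thm3} when $\Gamma$ is not null.

\subsection{The case of a null curve}\label{null}
Assume now that $\theta_2=0$ on $\Gamma$. We show that the system is not integrable.

Since $\alpha\wedge\theta\ne0$, (\ref{symm}) gives $r=1$ and $\alpha_2\ne0$. Thus $x=\tau^2$ and
$$
  \tau\alpha=\alpha_2\tau^2\Big(\frac{dy}\tau+O(\tau)\frac{d\tau}\tau\Big),\qquad
  \theta=\alpha_2\tau^2\Big(\frac{d\tau}\tau+O(\tau)\frac{dy}\tau\Big).
$$
Choose the sign of $\tau$ so that $f_2=Jf_1$. Write $u=af_1+bf_2$ and define $\varsigma=\pm i\sigma$ by $\sigma n=\varsigma N/\tau$. Let $X$ be the vector field (\ref{eom}) multiplied by $\alpha_2\tau^2$. Then $X\tau=\tau b+O(\tau^2)$ and $Xy=\tau a+O(\tau^2)$. By (\ref{gauss}), up to terms of higher order in $\tau$ or of lower degree in the velocities, $X$ equals
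$$
  X_0=b\,\tau\partial_\tau+Y_0,\qquad
  Y_0=-a(b+\mu\varsigma)\,\partial_a+(a^2+\mu b\varsigma)\,\partial_b+(b^2-a^2)\,\partial_\varsigma .
$$
Item ii.\ of Proposition \ref{prop1} applies with $\zeta=\tau$ and $s=y$. The field $Y_0$ preserves $E_0=a^2+b^2-\mu\varsigma^2$.

\begin{proposition}\label{prop5}
If a homogeneous polynomial $P(a,b,\varsigma)\ne0$ satisfies $Y_0P=-\nu bP$ with $\nu\in\C$, then $\nu=0$ and $P$ is a multiple of a power of $E_0$.
\end{proposition}

\begin{proof}
We may assume that $E_0$ does not divide $P$, and must show that the degree $d$ of $P$ is zero. Since $Y_0$ is invariant under $a\mapsto-a$, we may replace $P$ by $P(a,b,\varsigma)P(-a,b,\varsigma)$ and so assume that $P$ is even in $a$.

On the cone $E_0=0$, $P$ is then a nonzero form in $(b,\varsigma)$, and $Y_0$ projects to a homogeneous quadratic vector field in the $(b,\varsigma)$-plane. Its three invariant lines are given by
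\begin{align*}
  Y_0(b\pm\sqrt\mu\,\varsigma)&=\big((\pm2\sqrt\mu-1)\,b+(\pm\sqrt\mu-\mu)\,\varsigma\big)(b\pm\sqrt\mu\,\varsigma),\\
  Y_0(2b+\varsigma)&=\mu\varsigma\,(2b+\varsigma).
\end{align*}
On the cone, $P$ is therefore a multiple of $(b+\sqrt\mu\,\varsigma)^i(b-\sqrt\mu\,\varsigma)^j(2b+\varsigma)^k$. The coefficient of $\varsigma$ in $Y_0P/P$ is $\sqrt\mu\,(i-j)+\mu(k-i-j)$ and must vanish. Since $\sqrt\mu$ is irrational, $i=j$ and $k=2i$. The coefficient of $b$ then gives $\nu=2i=d/2$.

The points $(a,b,\varsigma)=(\pm\mu,-\mu,1)$ are equilibria of $Y_0$ at which $E_0=\mu(2\mu-1)\ne0$. On the level surface of $E_0$ through them, with coordinates $(b,\varsigma)$, the linearization of $Y_0$ is
$$
  \mu\begin{pmatrix}3&2-\mu\\-4&-2\end{pmatrix}.
$$
Its eigenvalues $\frac\mu2\big(1\pm\sqrt{16\mu-7}\big)$ have real part $\mu/2$, because $\mu\le2/5$. The lowest Taylor term of $P$ on this surface is an eigenfunction of the linearization, with eigenvalue $\nu\mu=d\mu/2$. So it has degree $d$.

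The projective curve $P=0$ thus has two points of multiplicity equal to its degree. Hence $P$ is a multiple of $(b+\mu\varsigma)^d$. This agrees with the form of $P$ on the cone only if $d=0$.
\end{proof}

We now use series of terms $\tau^\nu(\log\tau)^lP/E_0^m$, where $P$ is a homogeneous polynomial with coefficients in $\F$. The weight is $\operatorname{Re}\nu-B\cdot\text{degree}$, with $B$ large. The leading part of a formal integral is annihilated by $X_0$. After multiplication by a power of $E_0$, its terms with a given $\nu$ are $\tau^\nu\sum_{j\le l}P_j(\log\tau)^j$, with $P_l\neq0$.

Proposition \ref{prop5} gives $\nu=0$ and $P_l=\varphi(y)E_0^m$. If $l\ge1$, then $Y_0P_{l-1}=-l\,bP_l$, which fails at the equilibria above. So every formal integral has a leading part of the form $\varphi(y)E_0^m$. Note that the moving energy has $[2E]=E_0$.

If $\varphi$ is always constant, successive subtractions show that every formal integral is a series in $E$. Otherwise, there is a formal integral $F$ with nonconstant leading part $\varphi(y)$. For $\psi\in\F$, the Taylor series
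$$
  \hat\psi=\sum_{k\ge0}\frac{(F-\varphi)^k}{k!}\Big(\frac1{\varphi'}\frac d{dy}\Big)^k\psi
$$
has leading part $\psi$, and $d\hat\psi$ is a multiple of $dF$. Successive subtractions now write every formal integral as a series $\sum_m\hat\psi_mE^m$. In both cases at most two formal integrals are independent, so the system is not integrable. This completes the proof of Theorem \ref{thm3}. \qed

\medskip
We close with the questions that these results leave open.

The irrationality of $\sqrt\mu$ is used in an essential way in Propositions \ref{prop4} and \ref{prop5}. We do not know whether further integrable surfaces appear for special moments of inertia.

Hypothesis (H) cannot simply be dropped, because of Theorem \ref{thm1}. It is natural to conjecture that the free system is integrable only on surfaces of revolution and on surfaces of constant curvature. Proposition \ref{prop2} proves this when the two additional integrals have degree one, and Theorem \ref{thm3} proves it for any degree under its hypotheses.

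Finally, we have not classified the surfaces with exactly one additional first integral. By \cite{BMK} and the Corollary, the triaxial ellipsoids are among them.

\end{document}
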